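\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}[1]{\left[#1\right]}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[A one-step Lipschitz estimate for anisotropic equations]{A one-step proof of Lipschitz regularity for anisotropic fully nonlinear equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Byun and Kim that viscosity solutions of degenerate anisotropic fully nonlinear equations are locally Lipschitz, however far apart the growth exponents are.
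We double the variables once, with a cutoff function placed inside the natural dilations of the equation.
No preliminary H\"older estimate is needed, and the only result quoted is the classical Ishii--Lions lemma.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

This paper is concerned with interior gradient bounds for viscosity solutions of
\begin{align} \label{PDE}
    F(D^2u,Du,x)=f(x,Du) \quad \text{in } B_1\subset\R^n,
\end{align}
where the operator is modeled on the anisotropic Laplacian
\begin{align} \label{model}
    \sum_i |\partial_iu|^{p_i}\partial_{ii}u, \qquad 0\le p_1\le\cdots\le p_n .
\end{align}
Byun and Kim \cite{BK25} proved a Lipschitz estimate for \eqref{PDE} that is valid for all such exponents. Our purpose is to obtain their theorem from a single application of the maximum principle.

Two features make \eqref{model} hard to handle. The first is that ellipticity can be lost when just one partial derivative vanishes, no matter how large the gradient is. This already happens for equal exponents. In that case Lipschitz bounds are due to Demengel \cite{D16} and Birindelli and Demengel \cite{BD16} by viscosity methods, and to Bousquet, Brasco, Leone and Verde \cite{BBLV18} by variational methods.

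The second feature is the nonstandard growth. When the exponents are far apart, weak solutions may be unbounded \cite{G87,M89}. Nevertheless, Bousquet and Brasco \cite{BB20} showed that bounded weak solutions of the homogeneous model equation are always locally Lipschitz. For fully nonlinear equations, Demengel \cite{D17} treated the range $p_n<p_1+1$ by the method of Ishii and Lions \cite{IL90}, and this restriction was removed in \cite{BK25}. We know of no other proof of the result of \cite{BK25}.

We work under the hypotheses of \cite{BK25}. Let $\Theta(z)$ be the diagonal matrix with entries $|z_i|^{p_i/2}$, and let $\mathcal M^\pm_{\lambda,\Lambda}$ be the Pucci operators. There are constants $0<\lambda\le\Lambda$, $0<\chi\le1$ and $C_f>0$ such that the following hold for all $x,y\in B_1$, $z\in\R^n$ and symmetric matrices $M,N$.
\begin{description}
\item[(A1)] Ellipticity:
\begin{align*}
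    \mathcal M^-_{\lambda,\Lambda}(\Theta(z)N\Theta(z))\le F(M+N,z,x)-F(M,z,x)\le \mathcal M^+_{\lambda,\Lambda}(\Theta(z)N\Theta(z)).
\end{align*}
\item[(A2)] Dependence on the gradient: for each $i$ and $t\in\R$,
\begin{align*}
    |F(M,z+te_i,x)-F(M,z,x)|\le{}&\Lambda\big||z_i+t|^{p_i}-|z_i|^{p_i}\big||M_{ii}|\\
    &+\Lambda\sum_{j\ne i}\big||z_i+t|^{p_i/2}-|z_i|^{p_i/2}\big||z_j|^{p_j/2}|M_{ij}|.
\end{align*}
\item[(A3)] Dependence on the point:
\begin{align*}
    |F(M,z,x)-F(M,z,y)|\le\Lambda|x-y|^\chi\sum_{i,j}|z_i|^{p_i/2}|z_j|^{p_j/2}|M_{ij}|.
\end{align*}
\item[(A4)] The right-hand side $f$ is continuous on $B_1\times\R^n$, and
\begin{align*}
    |f(x,z)|\le C_f\Big(1+\sum_i|z_i|^{p_i+1}\Big).
\end{align*}
\end{description}
Typical examples are $\sum_i a_i(x)|\partial_iu|^{p_i}\partial_{ii}u$, with uniformly positive H\"older coefficients, and $\mathcal M^\pm_{\lambda,\Lambda}(\Theta(Du)D^2u\,\Theta(Du))$. Let $p_m$ be the least positive exponent, and put $p_m=2$ if all the $p_i$ vanish.

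\begin{thm}[Byun--Kim \cite{BK25}] \label{Main}
Assume {\rm (A1)--(A4)} with arbitrary exponents $0\le p_1\le\cdots\le p_n$. Every viscosity solution $u\in C(B_1)$ of \eqref{PDE} is Lipschitz continuous in $B_{1/2}$, and
\begin{align*}
    \norm{u}_{\Lip(B_{1/2})}\le C\big(n,\lambda,\Lambda,p_m,p_n,\chi,C_f,\norm{u}_{L^\infty(B_1)}\big).
\end{align*}
\end{thm}

One remark on the statement is in order. The exponent $\chi$ is not displayed among the arguments of $C$ in \cite{BK25}, although the proof given there chooses its parameters in terms of $\chi$. This dependence cannot be avoided, as the example in Section \ref{sec5} shows.

Let us explain the idea of the proof. In the usual Ishii--Lions argument one maximizes $u(x)-u(y)-L\omega(|x-y|)$ minus a quadratic localization term, with $L$ large and $\omega$ concave. For \eqref{PDE} this meets two obstacles.
\begin{itemize}
\item The gradient of the test function has size $L$, so the coefficients have the incomparable sizes $L^{p_i}$.
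\item The localization makes the gradients at $x$ and $y$ differ. The resulting error is multiplied by a Hessian of size $L/|x-y|$, so the difference has to be small in terms of $|x-y|$.
\end{itemize}
In \cite{BK25} both are overcome by first proving a $C^\gamma$ estimate with $\gamma$ close to $1$. That step is the larger part of the proof. It uses a distance with a different power in each variable, an anisotropic Ishii--Lions lemma, and separate bounds for all entries of the Hessians. Two-step proofs are common even for isotropic equations; see \cite{IJS19}.

We use instead the dilations
\begin{align} \label{dil}
    T_r=\operatorname{diag}(r^{\alpha_1},\dots,r^{\alpha_n}),\qquad \alpha_i=\frac{p_n+2}{p_i+2},
\end{align}
which preserve the structure of the equation, and we maximize
\begin{align*}
    u(x)-u(x-T_{\rho(x)}h)-\omega(|h|)
\end{align*}
over $x$ and $|h|\le1$, where $\rho$ is a small cutoff function. After we dilate about the maximum point, the test function has a gradient of size one, which removes the first obstacle. Since the cutoff acts by multiplying $h$, the two gradients differ only by a small multiple of $|h|$, which removes the second. What is left is a small perturbation of the standard radial computation.

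Several ingredients are known. The dilations \eqref{dil} are the intrinsic scaling of anisotropic equations, used for instance in \cite{DGV16,BK26}. A diagonal change of variables also underlies the anisotropic lemma of \cite{BK25}. Barles \cite{B21} localizes the weak Bernstein method by multiplying $|x-y|$, inside the profile, by a scalar weight that blows up at the boundary. Our test function is a matrix-weighted relative of his, and it is also close in spirit to Korevaar's perturbation of a graph by a cutoff function \cite{K86}. The concave profile comes from \cite{IL90}; see \cite{CF26} for a recent one-step use of it when the principal part depends only on $D^2u$. Finally, our estimate of $I_1$ below is a shortcut to an observation of \cite{D16,D17}, also used in \cite{BK25}: it is enough to use directions in which the gradient is not too small. The contribution of this paper is to take the intrinsic dilation itself as the weight, and to observe that the H\"older step then becomes unnecessary.

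Section \ref{sec2} fixes the notation and states two lemmas. Theorem \ref{Main} is proved in Section \ref{sec3}, and the change of variables used there is checked in Section \ref{sec4}. Section \ref{sec5}, which is not needed for the proof, contains the example concerning $\chi$.

\section{Notations and Preliminaries} \label{sec2}

The open ball of radius $r$ about the origin is $B_r$, and $S(n)$ is the set of real symmetric $n\times n$ matrices. We use the operator norm $\norm{\cdot}$ for matrices, and the convention $|t|^0=1$ for all $t\in\R$. If $M=M^+-M^-$ is the decomposition of $M\in S(n)$ into its positive and negative parts, then
\begin{align*}
    \mathcal M^+_{\lambda,\Lambda}(M)=\Lambda\tr M^+-\lambda\tr M^-,\qquad
    \mathcal M^-_{\lambda,\Lambda}(M)=\lambda\tr M^+-\Lambda\tr M^- .
\end{align*}

\begin{defn}
A continuous function $u$ is a viscosity solution of \eqref{PDE} if, for every $C^2$ function $\psi$, we have $F(D^2\psi,D\psi,x)\ge f(x,D\psi)$ at the local maxima of $u-\psi$, and the reverse inequality at its local minima.
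\end{defn}

The superjet $\mathcal J^{2,+}u(x)$ is the set of pairs $(D\psi(x),D^2\psi(x))$ such that $u-\psi$ has a local maximum at $x$. The subjet $\mathcal J^{2,-}u(x)$ is defined in the same way with minima. The closed jets $\overline{\mathcal J}^{2,\pm}u(x)$ consist of the limits of elements of $\mathcal J^{2,\pm}u(x_k)$ with $x_k\to x$. When the operator and the right-hand side are continuous, the viscosity inequalities extend to the closed jets.

The following standard result is \cite[Theorem 3.2]{CIL92}, also known as the theorem on sums.

\begin{lem}[Ishii--Lions lemma] \label{IL}
Let $\Omega\subset\R^n$ be open and $v\in C(\Omega)$. Suppose that $v(\xi)-v(\eta)-\phi(\xi,\eta)$ has a local maximum at $(\bar\xi,\bar\eta)\in\Omega\times\Omega$, and that $\phi$ is $C^2$ near this point. Put $A=D^2\phi(\bar\xi,\bar\eta)$. For each $\mu>0$ there are $X,Y\in S(n)$ such that
\begin{align*}
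    (D_\xi\phi(\bar\xi,\bar\eta),X)\in\overline{\mathcal J}^{2,+}v(\bar\xi),\qquad
    (-D_\eta\phi(\bar\xi,\bar\eta),Y)\in\overline{\mathcal J}^{2,-}v(\bar\eta),
\end{align*}
and
\begin{align} \label{mtx}
    -\Big(\frac1\mu+\norm{A}\Big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+\mu A^2 .
\end{align}
\end{lem}

The exponents in \eqref{dil} satisfy $1=\alpha_n\le\alpha_i\le1+p_n/2$. In particular $\norm{T_r}=r$ for $0\le r\le1$. Note also that $T_{rs}=T_rT_s$. We set
\begin{align*}
    \theta=\min\{\chi,\,p_m/2\}\in(0,1].
\end{align*}
The next lemma records how the equation behaves under $T_r$. It is a direct substitution, which we carry out in Section \ref{sec4}.

\begin{lem}[Anisotropic scaling] \label{scal}
Let $u$ be as in Theorem \ref{Main}, $\bar x\in B_1$ and $0<r\le1$. Then $v(\xi)=u(\bar x+T_r\xi)$ is a viscosity solution of an equation
\begin{align*}
    G(D^2v,Dv,\xi)=g(\xi,Dv)\quad\text{in }\Omega=\{\xi:\bar x+T_r\xi\in B_1\},
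\end{align*}
where $G$ and $g$ are continuous and $G$ satisfies {\rm (A1)}. Moreover, for $\xi,\eta\in\Omega$ and $|z|,|z'|\le\ell$,
\begin{align}
    |G(M,z',\xi)-G(M,z,\eta)|&\le C_\ell\big(|z'-z|^\theta+(r|\xi-\eta|)^\chi\big)\norm{M}, \label{Gest}\\
    |g(\xi,z)|&\le C_\ell\, r, \label{gest}
\end{align}
where $C_\ell$ depends only on $\ell,n,\Lambda,p_n$ and $C_f$.
\end{lem}

\section{Lipschitz estimates in one step} \label{sec3}

In this section we prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $R=3/4$ and fix $K\ge1$ such that $|u|\le K$ on $\overline{B_R}$. If $u$ is bounded in $B_1$, we take $K=1+\norm{u}_{L^\infty(B_1)}$. Below, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda,p_m,p_n,\chi,C_f$ and $K$, and $O(t)$ denotes a vector or matrix of norm at most $Ct$. Define
\begin{align*}
    \omega(t)=K(3t-t^{1+\kappa}),\qquad \kappa=\frac{2\theta}{p_n+2}\in(0,1].
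\end{align*}
Then $\omega(0)=0$, $\omega(1)=2K$, and
\begin{align} \label{omega}
    K\le\omega'(t)\le3K,\qquad \kappa t^{\kappa-1}\le-\omega''(t)\le\frac{2K}{t}\qquad\text{for }0<t\le1 .
\end{align}
For $0<\epsilon\le1/2$ let $\rho(x)=\epsilon(R^2-|x|^2)$. On $\overline{B_R}$ we have $0\le\rho(x)\le\min\{\epsilon,R-|x|\}$, so that $x-T_{\rho(x)}h\in\overline{B_R}$ whenever $|h|\le1$. We claim that, if $\epsilon$ is a sufficiently small constant, then
\begin{align} \label{claim}
    \max_{|x|\le R,\ |h|\le1}\big\{u(x)-u(x-T_{\rho(x)}h)-\omega(|h|)\big\}\le0 .
\end{align}

Suppose that the maximum is positive, and let it be attained at $(\bar x,\bar h)$. The expression in braces is nonpositive if $|x|=R$, if $h=0$, or if $|h|=1$. Hence
\begin{align*}
    r:=\rho(\bar x)\in(0,\epsilon],\qquad \delta:=|\bar h|\in(0,1).
\end{align*}
We dilate about $\bar x$, setting
\begin{align*}
    v(\xi)=u(\bar x+T_r\xi),\qquad \sigma(\xi)=\frac{\rho(\bar x+T_r\xi)}{r},\qquad H(\xi,\eta)=T_{\sigma(\xi)}^{-1}(\xi-\eta).
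\end{align*}
If $x=\bar x+T_r\xi$ and $h=H(\xi,\eta)$, then $x-T_{\rho(x)}h=\bar x+T_r\eta$. Therefore
\begin{align*}
    v(\xi)-v(\eta)-\phi(\xi,\eta),\qquad\text{where }\phi=\omega(|H|),
\end{align*}
has a local maximum at $(0,-\bar h)$, and $\phi$ is smooth near that point.

\medskip
\textbf{Derivatives of $\phi$.}
We have $\sigma(0)=1$. Since $\norm{T_r}=r\le1$, both $D\sigma(0)=-2\epsilon T_r\bar x/r$ and $D^2\sigma(0)=-2\epsilon T_r^2/r$ are $O(\epsilon)$. The components of $H$ are $H_i=\sigma(\xi)^{-\alpha_i}(\xi_i-\eta_i)$, so at $(0,-\bar h)$
\begin{align*}
    H=\bar h,\qquad D_\xi H=I+O(\epsilon\delta),\qquad D_\eta H=-I,\qquad D^2H_i=O(\epsilon).
\end{align*}
Let $a=\bar h/\delta$. The gradient and the Hessian of $\omega(|\cdot|)$ at $\bar h$ are
\begin{align*}
    z=\omega'(\delta)a,\qquad Z=\omega''(\delta)\,a\otimes a+\frac{\omega'(\delta)}{\delta}(I-a\otimes a),
\end{align*}
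and \eqref{omega} gives $|z|\le3K$ and $\norm{Z}\le3K/\delta$. By the chain rule, at $(0,-\bar h)$,
\begin{gather}
    z':=D_\xi\phi=z+O(\epsilon\delta),\qquad -D_\eta\phi=z, \label{grad}\\
    A:=D^2\phi=(DH)^tZ\,DH+\sum_iz_iD^2H_i=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}+O(\epsilon). \nonumber
\end{gather}

\medskip
\textbf{The viscosity inequalities.}
Let $X,Y$ be given by Lemma \ref{IL} with $\mu=\delta/(8K)$. Since $\mu\norm{Z}\le1$,
\begin{align*}
    A+\mu A^2=\begin{pmatrix}Z^\mu&-Z^\mu\\-Z^\mu&Z^\mu\end{pmatrix}+O(\epsilon),\qquad Z^\mu=Z+2\mu Z^2 .
\end{align*}
Thus \eqref{mtx} implies $\norm{X},\norm{Y}\le C/\delta$. Also, $2\mu|\omega''(\delta)|\le1/2$ by \eqref{omega}, so
\begin{align*}
    \langle Z^\mu a,a\rangle=\omega''(\delta)\big(1+2\mu\omega''(\delta)\big)\le-\frac\kappa2\,\delta^{\kappa-1}.
\end{align*}
Test the upper bound in \eqref{mtx} on the vectors $(w,w)$, $w\in\R^n$, and on $(a,-a)$. This shows that, for a suitable constant $C_0$, the matrix $P=Y-X+C_0\epsilon I$ satisfies
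\begin{align} \label{P}
    0\le P\le\frac C\delta\, I,\qquad \langle Pa,a\rangle\ge2\kappa\,\delta^{\kappa-1}.
\end{align}
By Lemma \ref{scal}, $G(X,z',0)\ge g(0,z')$ and $G(Y,z,-\bar h)\le g(-\bar h,z)$. We subtract these inequalities and use \eqref{gest}, with $|z|,|z'|\le C$ and $r\le\epsilon$, to get
\begin{align} \label{allest}
    -C\epsilon\le\underbrace{G(X,z,-\bar h)-G(Y,z,-\bar h)}_{I_1}+\underbrace{G(X,z',0)-G(X,z,-\bar h)}_{I_2}.
\end{align}

\medskip
\textbf{Estimate of $I_1$.}
We have $X=Y-P+C_0\epsilon I$. Applying (A1) with $N=-P$ and then with $N=C_0\epsilon I$ gives
\begin{align*}
    I_1\le-\lambda\sum_i|z_i|^{p_i}P_{ii}+C\epsilon .
\end{align*}
All terms of the sum are nonnegative, and one of them will be enough. Choose $k$ for which $a_k^2P_{kk}$ is largest. Since $P\ge0$, we have $|P_{ij}|\le\sqrt{P_{ii}P_{jj}}$, and hence $\langle Pa,a\rangle\le n^2a_k^2P_{kk}$. From \eqref{P} we obtain, in turn,
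\begin{align*}
    a_k^2P_{kk}\ge c\,\delta^{\kappa-1}\qquad\text{and}\qquad a_k^2\ge c\,\delta^{\kappa}.
\end{align*}
Since $|z_k|\ge|a_k|$ and $|a_k|\le1$, it follows that
\begin{align*}
    |z_k|^{p_k}P_{kk}\ge|a_k|^{p_n}\cdot a_k^2P_{kk}\ge c\,\delta^{\kappa p_n/2+\kappa-1}=c\,\delta^{\theta-1}.
\end{align*}
Therefore $I_1\le-c\,\delta^{\theta-1}+C\epsilon$.

\medskip
\textbf{Estimate of $I_2$.}
By \eqref{Gest}, \eqref{grad}, and the inequalities $r\delta\le\epsilon\delta\le1$ and $\theta\le\chi$,
\begin{align*}
    I_2\le C\big((\epsilon\delta)^\theta+(r\delta)^\chi\big)\norm{X}\le C\epsilon^\theta\delta^{\theta-1}.
\end{align*}

\medskip
\textbf{Conclusion.}
Insert the two estimates into \eqref{allest}. As $\epsilon\le\epsilon^\theta\delta^{\theta-1}$, we arrive at
\begin{align*}
    c\,\delta^{\theta-1}\le C\epsilon^\theta\delta^{\theta-1},
\end{align*}
where $c$ and $C$ do not depend on $\epsilon$ or on the maximum point. Fixing $\epsilon$ so small that $C\epsilon^\theta<c$, we obtain a contradiction. This proves \eqref{claim}.

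Now let $x,y\in B_{1/2}$ and $h=T_{\rho(x)}^{-1}(x-y)$. If $|h|\le1$, then \eqref{claim} gives $u(x)-u(y)\le\omega(|h|)\le3K|h|$. If $|h|>1$, then $u(x)-u(y)\le2K\le3K|h|$ as well. Since $\rho(x)\ge\epsilon/4$ and $\alpha_i\le1+p_n/2$, we conclude that
\begin{align*}
    u(x)-u(y)\le3K\,(4/\epsilon)^{1+p_n/2}\,|x-y| .
\end{align*}
Exchanging $x$ and $y$ completes the proof.
\end{proof}

\section{The anisotropic scaling lemma} \label{sec4}

It remains to check the change of variables.

\begin{proof}[Proof of Lemma \ref{scal}]
Write $\hat z=T_r^{-1}z$ and $\hat M=T_r^{-1}MT_r^{-1}$, and define
\begin{align*}
    G(M,z,\xi)=r^{p_n+2}F(\hat M,\hat z,\bar x+T_r\xi),\qquad g(\xi,z)=r^{p_n+2}f(\bar x+T_r\xi,\hat z).
\end{align*}
Composing test functions with the affine map $\xi\mapsto\bar x+T_r\xi$ shows that $v$ is a viscosity solution of $G=g$. Since $\alpha_i(1+p_i/2)=1+p_n/2$ for every $i$,
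\begin{align*}
    r^{p_n+2}\,|\hat z_i|^{p_i/2}|\hat z_j|^{p_j/2}\hat M_{ij}=|z_i|^{p_i/2}|z_j|^{p_j/2}M_{ij}\qquad\text{for all }i,j.
\end{align*}
Hence $G$ satisfies (A1) and (A2) with the same constants. It also satisfies (A3), with $|x-y|^\chi$ replaced by $|T_r(\xi-\eta)|^\chi\le(r|\xi-\eta|)^\chi$.

Each of the functions $|t|^{p_i}$ and $|t|^{p_i/2}$ is either constant or a power with exponent in $[\theta,p_n]$. It is therefore $\theta$-H\"older on $[-\ell,\ell]$, with a constant depending only on $\ell$ and $p_n$. We pass from $z$ to $z'$ one coordinate at a time by (A2), and from $\eta$ to $\xi$ by (A3). This gives \eqref{Gest}, which together with (A1) also shows that $G$ is continuous. Finally, $g$ is continuous, and since $p_n+2-\alpha_i(p_i+1)=\alpha_i\ge1$, (A4) yields
\begin{align*}
    |g(\xi,z)|\le C_f\Big(r^{p_n+2}+\sum_ir^{\alpha_i}|z_i|^{p_i+1}\Big)\le C_\ell\,r ,
\end{align*}
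which is \eqref{gest}.
\end{proof}

\section{The dependence on the H\"older exponent} \label{sec5}

We show that the constant in Theorem \ref{Main} cannot be taken independent of $\chi$, even when all the $p_i$ vanish. The phenomenon is known from Safonov's work \cite{S87}. The example below is a smoothed variant of the familiar saddle $(|x'|^2-|x''|^2)/|x|$ in $\R^4$; see \cite{HNY03}.

For $x=(x',x'')\in\R^2\times\R^2$ and $0<t<1/2$, let
\begin{align*}
    q=|x'|^2-|x''|^2,\qquad s=(|x|^2+t^2)^{1/2},\qquad u_t(x)=q\,s^{-3/2}.
\end{align*}
Then $|u_t|\le2$ in $B_1$, while $(u_t(te_1)-u_t(0))/t=2^{-3/4}t^{-1/2}\to\infty$ as $t\to0$.

By homogeneity in $(x,t)$, we have $\norm{D^2u_t}\le Cs^{-3/2}$ with an absolute constant $C$. Take unit vectors $\tau'\perp x'$ and $\tau''\perp x''$ in $\R^2$. The second derivatives of $u_t$ in the directions $(\tau',0)$ and $(0,\tau'')$ are, respectively,
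\begin{align*}
    2s^{-3/2}\Big(1-\frac{3q}{4s^2}\Big)\ge\frac12s^{-3/2},\qquad
    -2s^{-3/2}\Big(1+\frac{3q}{4s^2}\Big)\le-\frac12s^{-3/2}.
\end{align*}
Hence $b_t=\tr(D^2u_t)^+/\tr(D^2u_t)^-$ takes values in $[1/\Lambda_0,\Lambda_0]$ for an absolute constant $\Lambda_0\ge1$. It is Lipschitz on $\overline{B_1}$, with some constant $L_t$. By construction, $u_t$ solves $F_t(D^2u_t,x)=0$, where
\begin{align*}
    F_t(M,x)=\tr M^+-b_t(x)\tr M^- .
\end{align*}
For each $x$ this is a Pucci operator with ellipticity constants $1$ and $b_t(x)$. So (A1), (A2) and (A4) hold with $p_i=0$, $\lambda=1/\Lambda_0$, $\Lambda=2\Lambda_0$ and $C_f=1$. Moreover, $\tr M^-\le\sum_{i,j}|M_{ij}|$ and
\begin{align*}
    |b_t(x)-b_t(y)|\le\Lambda_0\min\{1,L_t|x-y|\}\le\Lambda_0L_t^\chi|x-y|^\chi .
\end{align*}
Thus (A3) holds once $\chi=\chi(t)$ is so small that $L_t^\chi\le2$. All the structural constants other than $\chi$ are independent of $t$, and the solutions are uniformly bounded, but $\norm{u_t}_{\Lip(B_{1/2})}\to\infty$.

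\end{document}
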